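# The modulus of the Brownian annulus without the conformal bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ang, Remy and Sun found the law of the modulus of the Brownian annulus and proved its Liouville–ghost decomposition. Their proof rests on Wu's conformal bootstrap for Liouville theory on the annulus and on the Fyodorov–Bouchaud formula. We give a short proof that takes no exact formula from Liouville theory. One Gaussian integration by parts on the circle, followed by linear algebra, gives the law of the ratio of the two boundary lengths of a cylinder for every $\gamma\in(0,2)$. The Cameron–Martin formula then identifies the field of the Brownian annulus.

## 1. Results

Let $\gamma\in(0,2)$, $\beta=\gamma^2/4$ and $Q=\gamma/2+2/\gamma$. The cylinder $C_\tau=(0,2\pi\tau)\times\mathbb R/2\pi\mathbb Z$, with coordinates $(t,\theta)$, has modulus $\tau$. Its boundary circles are $\partial_0$, at $t=0$, and $\partial_1$.

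The Gaussian free field (GFF) is normalised by $(f,g)_\nabla=\frac1{2\pi}\int\nabla f\cdot\nabla g$. Let $\mathrm{LF}_\tau$ be the law of $\mathsf h+c$, where $\mathsf h$ is a free-boundary GFF on $C_\tau$ and $c$ is sampled from Lebesgue measure. Write $L_j(\phi)=\int_{\partial_j}e^{\gamma\phi/2}$ for the quantum boundary lengths. The cylinder in [ARS] has circumference 1. Rescaling it adds a constant to the field, which preserves $\mathrm{LF}_\tau$.

Take a free Brownian disk with boundary length $a$ and interior marked point $p$. If $r<d(p,\partial)$, the *hull* $H_r$ is the closed ball of radius $r$ about $p$ with its holes filled. Its *perimeter* is
$$P_r=\lim_{\varepsilon\to0}\varepsilon^{-2}\,\mathrm{area}\{z\notin H_r:d(z,H_r)<\varepsilon\}.$$
Let $\mathcal A$ be the complement of $H_1$, with its intrinsic metric and its area measure. The Brownian annulus $\mathrm{BA}(a,b)^\#$ is the law of $\mathcal A$ given $P_1=b$. As in [ARS], it is defined for every $a$ and almost every $b$. The free Brownian annulus is
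$$\mathrm{BA}=\iint\mathrm{BA}(a,b)^\#\,\frac{da\,db}{2\sqrt{ab}\,(a+b)}.$$

**Theorem A** ([ARS, Theorems 1.2 and 1.3]). *Let $\gamma=\sqrt{8/3}$. Conformally embedded in a cylinder with a uniform rotation, $\mathrm{BA}$ is the measure*
$$2^{-1/2}\,\eta(2i\tau)\,\mathrm{LF}_\tau(d\phi)\,d\tau,$$
*where $\eta$ is Dedekind's function. Under $\mathrm{BA}(a,b)^\#$, the modulus has density proportional to $\eta(2i\tau)\rho_\tau(b/a)$, with $\rho_\tau$ as in Theorem B.*

**Theorem B** ([ARS, Theorem 1.5]). *For all $\gamma\in(0,2)$ and $\tau>0$, the ratio $L_1(\mathsf h)/L_0(\mathsf h)$ has the density $\rho_\tau$ determined by*
$$\int_0^\infty u^s\rho_\tau(u)\,du=\frac{\pi\beta s}{\sin\pi\beta s}\,e^{\pi\beta\tau s^2},\qquad s\in i\mathbb R.\tag{1}$$

The substitution $a=e^{\gamma c/2}L_0(\mathsf h)$ shows that, under $\mathrm{LF}_\tau$,
$$(L_0,\ L_1/L_0)\quad\text{has law}\quad\frac2\gamma\,\frac{da}{a}\otimes\rho_\tau(u)\,du.\tag{2}$$
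Hence $\mathrm{LF}_\tau[L_0e^{-L_0}L_1^s]$ equals $\frac2\gamma\Gamma(1+s)$ times (1). Integrating this against a measure in $\tau$ gives the KPZ relation [ARS, Theorem 1.6], on which all the annulus formulas of that paper rest.

### Previous work

The decomposition in Theorem A was conjectured by Remy [R1]. To my knowledge, the only proofs of Theorems A and B are those in [ARS].

That paper deduces Theorem B from two results. One is Wu's bootstrap theorem [Wu], which builds on [GKRV] and uses gluing of amplitudes, spectral resolution and annulus conformal blocks. The other is the Fyodorov–Bouchaud formula, proved by Remy [R2] and by Chhaibi and Najnudel [CN]. Recent work such as [DHTY] uses the same input. Remark 3.2 of [ARS] notes that the bootstrap could be avoided if one showed directly that the non-Gaussian factor in (1) does not depend on $\tau$.

For Theorem A, [ARS] also uses uniqueness of invariant measures for a Markov chain on fields, enumeration of annular quadrangulations, and peeling asymptotics.

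### What is new

The proofs are new. There are three simplifications.

1. Theorem B is derived from basic properties of multiplicative chaos (§§2–3). This includes the direct proof of independence of $\tau$ and a short proof of the Fyodorov–Bouchaud formula.
2. A partition of unity in the Cameron–Martin formula replaces the Markov chain (§4).
3. The factor $1/(\sqrt{ab}(a+b))$ follows from the symmetry of the Brownian sphere, with no enumeration of maps (Lemma 6).

We keep the overall plan of [ARS]: identify the field given $\tau$, then recover the law of $\tau$ from the boundary lengths. The foundational facts about Brownian surfaces that we cite are stated in §5. None of them concerns annuli.

## 2. A loop equation on the circle

Write $w=e^{i\theta}$ and $D=w\partial_w=-i\partial_\theta$. Let
$$X(w)=\sum_{k\ge1}(\xi_kw^k+\bar\xi_kw^{-k}),$$
where the $\xi_k$ are independent centred complex Gaussians with $\mathbb E|\xi_k|^2=\sigma_k:=\beta/k$. Let $X_r$ be the same series with $\xi_k$ replaced by $r^k\xi_k$. Its covariance is $\kappa_r(\theta)=-2\beta\log|1-r^2e^{i\theta}|$. Put $\mu_r=(1-r^2)^\beta e^{X_r}\,d\theta/2\pi$.

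We use the following standard facts about subcritical chaos [BP].

- As $r\uparrow1$, $\mu_r$ converges weakly in probability to a non-atomic measure $\mu$. The limit does not depend on the regularisation. Adding a smooth function $h$ to $X$ multiplies $\mu$ by $e^h$.
- The total mass $Z=Z(X)$ has mean 1 and negative moments of all orders. By Kahane's inequality, these bound the negative moments of the mass of $\mu_r$.
- (Girsanov) The size-biased law of $Z$ is the law of $\int|1-w|^{-2\beta}\,d\mu$. In particular this integral is a.s. finite.

Let $\operatorname{Re}s\le0$, and let $h$ be a smooth complex function with $\sup|\operatorname{Im}h|<\pi/2$. Set $\mu^h=e^h\mu$ and $Z_h=\int d\mu^h$. Then $\operatorname{Re}Z_h\ge cZ$ for some $c>0$, so $Z_h^s$ is well defined. Put
$$\langle f\rangle_1=s\,\mathbb E\Big[Z_h^{s-1}\int f\,d\mu^h\Big],\qquad
\langle g\rangle_2=s(s-1)\,\mathbb E\Big[Z_h^{s-2}\iint g\,d\mu^h\,d\mu^h\Big].$$
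The directional derivatives of $S(h)=\mathbb E Z_h^s$ are
$$\partial_fS=\langle f\rangle_1,\qquad \partial_f\partial_gS=\langle f\otimes g\rangle_2+\langle fg\rangle_1.\tag{3}$$
Also $\langle1\rangle_1=sS$ and $\langle f\otimes1\rangle_2=(s-1)\langle f\rangle_1$.

The next identity is the loop equation of the circular ensembles, with $s$ in place of the number of particles.

**Lemma 1.** *For every smooth $v$,*
$$\langle Dv+vDh\rangle_1=\frac\beta2\Big\langle\big(v(w)-v(w')\big)\frac{w+w'}{w-w'}\Big\rangle_2.\tag{4}$$

*Proof.* First work with $\mu_r$ in place of $\mu$. Multiply the identity $\int\partial_\theta(ve^{h+X_r})\,d\theta=0$ by $sZ_h^{s-1}$ and take expectations. Apply Gaussian integration by parts to the factor $\partial_\theta X_r$. Since $\kappa_r'$ is odd, symmetrising gives
$$\langle\partial_\theta v+v\,\partial_\theta h\rangle_1+\tfrac12\big\langle(v(w)-v(w'))\,\kappa_r'(\theta-\theta')\big\rangle_2=0.$$

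We have $|\kappa_r'(\theta)|\le\beta|\cot(\theta/2)|$, so the kernel in the second bracket is bounded uniformly in $r$. Locally uniformly off the diagonal,
$$\kappa_r'(\theta-\theta')\longrightarrow-\beta\cot\frac{\theta-\theta'}2=-i\beta\,\frac{w+w'}{w-w'}.$$
The diagonal is $\mu\otimes\mu$-null, so the variables inside both expectations converge in probability. They are bounded by a constant times $(\int d\mu_r)^{\operatorname{Re}s}$, hence uniformly integrable. Let $r\uparrow1$. ∎

**Lemma 2** (Fyodorov–Bouchaud formula). *For $\operatorname{Re}s\le0$,*
$$M(s):=\mathbb EZ^s=\Gamma(1-\beta s)\,\Gamma(1-\beta)^{-s}.$$

Remy [R2] inserts the weight $|z-w|^{2\beta}$ and analyses a hypergeometric equation. We insert only the holomorphic half of that weight, which leads to a Beta integral.

*Proof.* Let $s=-n$ with $n\ge1$ an integer. For $z\in[0,1]$ put
$$e^h=(1-zw)^\beta\,|1-w|^{-2\beta},\qquad Y(z)=\mathbb EZ_h^s.$$
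Here $|\operatorname{Im}h|\le\pi\beta/2$ and $|1-zw|\ge|1-w|/2$, so $\operatorname{Re}Z_h\ge cZ$ uniformly in $z$. By dominated convergence, $Y$ is continuous on $[0,1]$ and smooth on $[0,1)$.

*Endpoint values.* Girsanov gives $Y(0)=M(s+1)$. At $z=1$ we have $e^h=(1-\bar w)^{-\beta}$. The function
$$\zeta\mapsto\mathbb E\Big(\int(1-\zeta\bar w)^{-\beta}\,d\mu\Big)^s$$
is holomorphic and rotation invariant in the unit disk, hence constant. Letting $\zeta\uparrow1$ gives $Y(1)=M(s)$.

*A differential equation.* For $z<1$ let $u(w)=zw/(1-zw)$ and $\omega=u(1)$, and take $v=u-\omega$. Identity (4) remains valid for our singular $h$. To see this, replace $|1-w|$ by $|1-rw|$ and let $r\uparrow1$; the function $vDh$ stays bounded because $v(1)=0$. Direct calculation gives
$$Dv=u(1+u),\qquad vDh=-\beta(1+u)(u+\omega),$$
$$\big(v(w)-v(w')\big)\frac{w+w'}{w-w'}=u(w)+u(w')+2u(w)u(w').$$
Thus (4) reads
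$$\beta\langle u\otimes u\rangle_2=\big\langle(1-\beta)u(1+u)-\beta\omega(1+u)-\beta(s-1)u\big\rangle_1.$$
With $\vartheta=z\partial_z$, differentiating $Y$ gives
$$\vartheta Y=-\beta\langle u\rangle_1,\qquad
\vartheta^2Y=\beta^2\langle u\otimes u\rangle_2+\langle\beta^2u^2-\beta u(1+u)\rangle_1.$$
Eliminating $\langle u\otimes u\rangle_2$, we obtain
$$\vartheta(\vartheta-\beta s)Y=\frac{\beta z}{1-z}\,(\vartheta-\beta s)Y.$$
Therefore $(\vartheta+\beta n)Y=\beta n\,Y(0)(1-z)^{-\beta}$. Multiplying by $z^{\beta n-1}$ and integrating over $[0,1]$ gives
$$M(-n)=M(1-n)\,\frac{\Gamma(1+\beta n)\,\Gamma(1-\beta)}{\Gamma(1+\beta(n-1))}.$$

So $1/Z$ has the same moments as $\Gamma(1-\beta)\mathcal E^\beta$, where $\mathcal E$ is a standard exponential variable. Since $\beta<1$, these moments determine the law. ∎

## 3. Proof of Theorem B

We attach an operator to each function of $X$. Expectations on the cylinder become traces (Lemma 3). The operators attached to $Z^s$ and $Z^{-s}$ are inverse to each other up to a scalar (Lemma 4), which makes the trace trivial.

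### 3.1. The boundary fields

Put $T=2\pi\tau$ and $q=e^{-T}$. Write the restriction of $\frac\gamma2\mathsf h$ to $\partial_j$ as $\ell_j+X^j$, where $\ell_j$ is its mean and $X^j$ has Fourier coefficients $\xi^j_k$.

The harmonic function with boundary values $\zeta_jw^k+\bar\zeta_jw^{-k}$ on $\partial_j$ has squared Dirichlet norm
$$2k\Big(\coth(kT)\big(|\zeta_0|^2+|\zeta_1|^2\big)-\frac{2\operatorname{Re}\zeta_0\bar\zeta_1}{\sinh kT}\Big).$$
Different modes are orthogonal, hence independent. Inverting this quadratic form gives
$$\mathbb E|\xi_k^j|^2=\sigma_k\frac{1+q^{2k}}{1-q^{2k}},\qquad
\mathbb E\,\xi_k^0\bar\xi_k^1=\sigma_k\frac{2q^k}{1-q^{2k}}.\tag{5}$$
Similarly, $\ell_1-\ell_0$ is a centred Gaussian of variance $\beta T$, independent of $(X^0,X^1)$.

By (5), $X^j$ has the law of $X$ plus an independent smooth function, so $Z(X^j)$ is defined. We have $L_j=Ce^{\ell_j}Z(X^j)$, with the same constant $C$ for $j=0,1$ by symmetry. Thus
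$$\mathbb E(L_1/L_0)^s=e^{\pi\beta\tau s^2}\;\mathbb E\big[Z(X^0)^{-s}Z(X^1)^s\big].\tag{6}$$

### 3.2. A Gaussian trace formula

Let $\mathcal P=\mathbb C[x_1,x_2,\dots]$, graded by $\deg x_k=k$. Put $\hat x_k=x_k/(2\sigma_k)$, and likewise $\hat y_k=y_k/(2\sigma_k)$. For a partition $\lambda$ with $m_k$ parts equal to $k$, let
$$e_\lambda=\prod_k\frac{x_k^{m_k}}{\sqrt{m_k!\,(2\sigma_k)^{m_k}}}.$$
Give $\mathcal P$ the symmetric bilinear form $(\cdot\mid\cdot)$ for which the $e_\lambda$ are orthonormal. The transpose of $\partial_{x_k}$ is multiplication by $\hat x_k$. The identity operator has kernel
$$\Pi(x,y)=\sum_\lambda e_\lambda(x)e_\lambda(y)=\exp\sum_kx_k\hat y_k.$$

For a square-integrable function $F(X)$, define the power series
$$S_F(x,y)=\mathbb E\Big[F(X)\exp\sum_k\sigma_k^{-1}(x_k\bar\xi_k+y_k\xi_k-x_ky_k)\Big].$$
It is entire in any finite set of the variables. When $y=\bar x$, the Cameron–Martin formula says that
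$$S_F(x,y)=\mathbb EF(X+h),\qquad h=\sum_k(x_kw^k+y_kw^{-k}).\tag{7}$$
Let $W_F$ be the operator from $\mathcal P$ to formal power series with kernel $S_F\Pi$. Explicitly,
$$S_F\Pi=\sum_{\lambda,\nu}W_F(\lambda,\nu)\,e_\lambda(x)e_\nu(y),\qquad W_Fe_\nu=\sum_\lambda W_F(\lambda,\nu)\,e_\lambda.$$
This is the Weyl quantisation of $F$. The next lemma is a Gaussian form of Cardy's doubling trick, which also underlies [Wu].

**Lemma 3.** *For bounded measurable $F$ and $G$,*
$$\sum_{\lambda,\nu}q^{|\lambda|+|\nu|}\,W_F(\lambda,\nu)\,W_G(\nu,\lambda)=\mathbb E\big[F(X^0)G(X^1)\big]\sum_\lambda q^{2|\lambda|},\tag{8}$$
*and the left side converges absolutely.*

*Proof.* First let $F$ and $G$ be exponentials of linear forms in finitely many modes. Both sides factor over the modes, since $\sum_\lambda q^{2|\lambda|}=\prod_k(1-q^{2k})^{-1}$. So fix $k$, write $\sigma=\sigma_k$ and $p=q^k$, and take
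$$F=e^{\alpha\xi+\alpha'\bar\xi},\qquad G=e^{\delta\xi+\delta'\bar\xi}.$$
Then $S_F=e^{\sigma\alpha\alpha'+\alpha x+\alpha'y}$, so $W_Ff(x)=e^{\sigma\alpha\alpha'+\alpha x}f(x+2\sigma\alpha')$.

Let $Ef(x)=f(px)$. The left side of (8) is the trace of $EW_FEW_G$, which sends $f$ to
$$e^{\sigma(\alpha\alpha'+\delta\delta'+2p\delta\alpha')}\;e^{(p\alpha+p^2\delta)x}\,f\big(p^2x+2\sigma(p\alpha'+\delta')\big).$$
The trace of $f\mapsto e^{ux}f(p^2x+v)$ is
$$\sum_{m\ge j\ge0}\binom mj\,p^{2(m-j)}\frac{(uv)^j}{j!}=\frac{e^{uv/(1-p^2)}}{1-p^2}.$$
Hence the left side of (8) equals
$$\frac1{1-p^2}\exp\Big(\sigma\frac{1+p^2}{1-p^2}(\alpha\alpha'+\delta\delta')+\sigma\frac{2p}{1-p^2}(\alpha\delta'+\delta\alpha')\Big).$$
By (5), this is the right side. Replacing all parameters by their absolute values shows that the sums converge absolutely.

Thus (8) holds on the span of the exponentials, which is dense in $\mathcal L=L^2(\text{law of }X^0)$. Take $G=\bar F$ in this span. Since $W_{\bar F}(\nu,\lambda)=\overline{W_F(\lambda,\nu)}$, Cauchy–Schwarz gives
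$$\sum_{\lambda,\nu}q^{|\lambda|+|\nu|}\,|W_F(\lambda,\nu)|^2\le\|F\|_{\mathcal L}^2\sum_\lambda q^{2|\lambda|}.$$

Each entry $W_F(\lambda,\nu)$ is the expectation of $F(X)$ times a polynomial in the modes. By (5), the law of $X$ has density at most $\prod_k\coth(kT)<\infty$ with respect to the law of $X^0$. So each entry is continuous in $F\in\mathcal L$. The last inequality therefore extends to all of $\mathcal L$, and then so does (8). ∎

### 3.3. The operators attached to $Z^{s}$ and $Z^{-s}$

For $s\in i\mathbb R$ let $R_s=W_{Z^s}$. By (7) and analytic continuation, $S_{Z^s}$ is the Taylor series of $S(h)=\mathbb EZ_h^s$.

Rotation invariance shows that every monomial of $S$ has the same degree in $x$ as in $y$. So $R_s$ preserves degree, and $R_s1=M(s)$. Reflection invariance shows that the kernel $K=S\Pi$ is symmetric in $x$ and $y$.

**Lemma 4.** *For all but countably many $s\in i\mathbb R$, we have $R_{-s}R_s=M(s)M(-s)\,\mathrm{Id}$.*

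*Proof.* For $n\ge1$ put $c_n(s)=\frac12(n+n/\beta-s)$ and
$$A_n^s=c_n(s)\,\partial_{x_n}+\sum_{k\ge1}\hat x_k\,\partial_{x_{n+k}}-\frac12\sum_{k=1}^{n-1}\partial_{x_k}\partial_{x_{n-k}},$$
$$B_n^s=c_n(s)\,\hat x_n+\sum_{k\ge1}\hat x_{n+k}\,\partial_{x_k}-\frac12\sum_{k=1}^{n-1}\hat x_k\hat x_{n-k}.$$
These operators are transposes of each other. We write $[x]$ or $[y]$ to indicate the variables on which they act.

Take $v=w^n$ in (4), with $h$ as in (7). We have
$$(w^n-w'^n)\frac{w+w'}{w-w'}=w^n+w'^n+2\sum_{k=1}^{n-1}w^kw'^{\,n-k}.$$
So by (3), the right side of (4) is
$$\beta\Big((s-n)\,\partial_{x_n}+\sum_{k=1}^{n-1}\partial_{x_k}\partial_{x_{n-k}}\Big)S.$$
On the left side use $Dh=2\beta\sum_k(\hat x_kw^k-\hat y_kw^{-k})$. After division by $2\beta$, equation (4) becomes
$$\Big(A_n^s[x]-s\hat y_n-\sum_{k=1}^{n-1}\hat y_k\,\partial_{x_{n-k}}-\sum_{k\ge1}\hat y_{n+k}\,\partial_{y_k}\Big)S=0.$$

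Passing from $S$ to $K=S\Pi$ replaces $\partial_{x_k}$ by $\partial_{x_k}-\hat y_k$ and $\partial_{y_k}$ by $\partial_{y_k}-\hat x_k$. The mixed terms $\hat x_k\hat y_{n+k}$ and $\hat y_k\partial_{x_{n-k}}$ cancel. Since $c_n(s)+s=c_n(-s)$, what remains is
$$A_n^s[x]\,K=B_n^{-s}[y]\,K.$$
Exchange $x$ and $y$, and pair with $f\in\mathcal P$ in the variable $y$. This gives
$$B_n^{-s}R_sf=(A_n^s[y]K\mid f)=(K\mid B_n^sf)=R_sB_n^sf.$$
The same holds with $-s$ in place of $s$. Hence $R_{-s}R_s$ commutes with every $B_n^s$. It therefore acts as the scalar $M(s)M(-s)$ on every vector $B_{\lambda_1}^s\cdots B_{\lambda_l}^s1$.

It remains to see that these vectors span $\mathcal P$. The vector $(-2/s)^lB_{\lambda_1}^s\cdots B_{\lambda_l}^s1$ is a polynomial in $1/s$ with constant term $\hat x_{\lambda_1}\cdots\hat x_{\lambda_l}$. As $\lambda$ runs over the partitions of $d$, these constant terms form a basis in degree $d$. So the determinant of the vectors is a nonzero polynomial in $1/s$. This excludes finitely many $s$ in each degree. ∎

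The operators $A_n^s$ and $B_n^s$ are Feigin–Fuchs Virasoro generators, and $R_s$ is an analogue, for imaginary $s$, of the screening operators of [TK]. See [BJ] for another use of these modules with the GFF on the circle. This is the origin of the argument, although it uses no result of representation theory.

*Proof of Theorem B.* Take $F=Z^{-s}$ and $G=Z^s$ in (8). Only the terms with $|\lambda|=|\nu|$ survive. By Lemma 4, the left side is $M(s)M(-s)\sum_\lambda q^{2|\lambda|}$. Lemma 2 now gives
$$\mathbb E\big[Z(X^0)^{-s}Z(X^1)^s\big]=\Gamma(1-\beta s)\,\Gamma(1+\beta s)=\frac{\pi\beta s}{\sin\pi\beta s}.$$
By continuity this holds for all $s\in i\mathbb R$. Substitute it in (6). The resulting transform is integrable, so the density $\rho_\tau$ exists. ∎

## 4. Recognising the Liouville field

Call a real function $f$ on a cylinder *admissible* if it is smooth up to the boundary, is harmonic near the boundary, and has zero normal derivative. For a distribution $\phi$, put $(\phi,f)_\nabla=-\frac1{2\pi}\int\phi\,\Delta f$.

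Let $\mathsf B$ be a measure on pairs $(\tau,\phi)$, where $\phi$ is a distribution on $C_\tau$. Let $f=(f_\tau)$ be a measurable family of admissible functions. We say that $\mathsf B$ satisfies (CM) for $f$ if, for all $F\ge0$,
$$\mathsf B\big[F(\tau,\phi+f)\big]=\mathsf B\Big[F(\tau,\phi)\,e^{(\phi,f)_\nabla-\frac12(f,f)_\nabla}\Big].\tag{CM}$$
The *flip* is the map $(t,\theta)\mapsto(2\pi\tau-t,-\theta)$.

**Proposition 5.** *Suppose that:*

1. *$0<L_0<\infty$ almost everywhere, and $\mathsf B(1\le L_0\le e^{\gamma/2})<\infty$;*
2. *$\mathsf B$ is invariant under the flip;*
3. *(CM) holds for every admissible family that vanishes near $\partial_1$.*

*Then $\mathsf B=\mathrm{LF}_\tau(d\phi)\,m(d\tau)$ for a finite measure $m$.*

*Proof.* By the flip, (CM) also holds for families that vanish near $\partial_0$. If it holds for $f$ and for $g$, then applying it twice gives it for $f+g$. Write $f=\chi f+(1-\chi)f$, where $\chi=\chi(t/\tau)$ is smooth, equal to 1 near $\partial_0$ and equal to 0 near $\partial_1$. We conclude that (CM) holds for every admissible family.

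Describe $\phi$ by its class $[\phi]$ modulo constants and the number $c=\frac2\gamma\log L_0(\phi)$. For constant $f$, (CM) says that $\mathsf B$ is invariant under translations of $c$. So $\mathsf B=\mathsf B'\otimes dc$, where $\mathsf B'$ is a finite measure on pairs $(\tau,[\phi])$. Let $m$ be its $\tau$-marginal.

Now take $F=G(\tau)\mathbf 1_{0\le c\le1}$ in (CM). Adding $f$ translates $c$ by an amount that depends only on $(\tau,[\phi])$. Integrating out $c$ therefore gives
$$\mathsf B'[G(\tau)]=\mathsf B'\Big[G(\tau)\,e^{(\phi,f)_\nabla-\frac12(f,f)_\nabla}\Big].$$
Apply this to the rational multiples of a countable dense set of families. It follows that, given $\tau$, each $(\phi,f)_\nabla$ is a centred Gaussian of variance $(f,f)_\nabla$.

By solving the Neumann problem, every compactly supported smooth function of integral zero can be written as $-\Delta f/2\pi$ with $f$ admissible. Hence, given $\tau$, the class $[\phi]$ is a free-boundary GFF modulo constants. ∎

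## 5. Proof of Theorem A

From now on $\gamma=\sqrt{8/3}$, so $\beta=2/3$. The letter $C$ denotes positive constants.

### 5.1. Foundational inputs

**(I) The conformal embedding** ([MS, part II, Corollary 1.5], [LG1], and [ARS′, Theorem 3.4] for the form of the field). Let $\mathsf h$ be a free-boundary GFF on the half-cylinder $C_\infty$, with mean zero on $\partial_0$. Let $\mathsf D$ be the law of
$$\phi=\mathsf h+c-(Q-\gamma)t,\qquad c\text{ sampled from }e^{-(Q-\gamma)c}\,dc.$$
Equip $C_\infty$ with suitable constant multiples of the quantum metric and area of $\phi$, and mark the point $p$ at $t=+\infty$. Given $L_0(\phi)=a$, this space is the free pointed Brownian disk with boundary length $a$. The internal metric and the area measure of an open set $U$ are determined by $\phi|_U$.

This is the embedding used to define the modulus in [ARS]. Since $2(Q-\gamma)/\gamma=1/2$, the law of $a$ under $\mathsf D$ is $Ca^{-3/2}\,da$.

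**(II) Recovering the embedding.** On the Brownian disk, simple random walk on the Poisson–Voronoi cells converges to Brownian motion in the embedding (I), modulo time change, as the intensity tends to infinity. The convergence is that of the conditional laws given the disk, in probability and uniformly in the starting point [GMS, Theorem 1.1]. Also, a field that is locally a GFF plus a random continuous function is determined by its quantum area measure [BSS, Theorem 1.1].

**(III) One hull in the Brownian sphere** ([LG1, Theorem 3], [LG2, §§2–3]). Under the measure $\mathbb N$ of the free Brownian sphere, the two marked points $p,p'$ are exchangeable, and
$$\mathbb N\big(d(p,p')>r\big)=\frac3{2r^2}.$$
On this event, the perimeter of the hull of radius $r$ about $p$, relative to $p'$, has density
$$n_r(a)=C\,r^{-3}a^{-1/2}e^{-3a/(2r^2)}.$$
Given that the perimeter is $a$, the complement of the hull, with its intrinsic metric and pointed at $p'$, is a free pointed Brownian disk with boundary length $a$.

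The formula for $n_r$ comes from the exit-measure process of the Brownian snake, a $3/2$-stable branching process [CLG, §2]. It is the product of the occupation density $Ca^{-3/2}$ and the density $\partial_re^{-3a/(2r^2)}$ of the extinction time started from $a$.

### 5.2. Boundary lengths and symmetry

Let $k_r(a,db)$ be the law of $P_r$ in the disk with boundary length $a$, restricted to the event $\{d(p,\partial)>r\}$. The facts in the next lemma are known from [ARS] and [LGM]. We give a short proof.

**Lemma 6.** *For almost every $a$,*
$$k_1(a,db)=C\,\frac{a\sqrt b}{a+b}\,e^{-3b/2}\,db.$$
*For almost every $(a,b)$, exchanging the two boundaries takes $\mathrm{BA}(a,b)^\#$ to $\mathrm{BA}(b,a)^\#$.*

*Proof.* On $\{d(p,p')>r+r'\}$, remove from the sphere the hulls of radii $r$ and $r'$ about $p$ and $p'$. Call their perimeters $a$ and $b$. Each hull is also a hull in the disk complementary to the other. Applying (III) in both orders gives two expressions for the law of $(a,b)$:
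$$n_r(a)\,da\;k_{r'}(a,db)=n_{r'}(b)\,db\;k_r(b,da).$$
Divide by $n_r(a)n_{r'}(b)$. The left side then does not depend on $r$, and the right side does not depend on $r'$. So both equal a fixed measure $\nu(da,db)$. Taking total masses gives
$$\iint n_r(a)\,n_{r'}(b)\,\nu(da,db)=\frac{3}{2(r+r')^2}.$$
With $\lambda=3/(2r^2)$ and $\lambda'=3/(2r'^2)$, this says
$$\iint e^{-\lambda a-\lambda'b}\,\frac{\nu(da,db)}{\sqrt{ab}}=\frac{C}{\sqrt{\lambda\lambda'}\,(\sqrt\lambda+\sqrt{\lambda'})^2}.$$

Apply $-(\partial_\lambda+\partial_{\lambda'})$. This inserts a factor $a+b$ on the left. It turns the right side into $C(\lambda\lambda')^{-3/2}$, the Laplace transform of $C\sqrt{ab}\,da\,db$. Hence
$$\nu(da,db)=C\,\frac{ab}{a+b}\,da\,db,$$
which gives the formula for $k_1$.

Now take $r=r'=1$. By (III), the region between the hulls has conditional law $\mathrm{BA}(a,b)^\#$. Exchanging $p$ and $p'$ proves the second assertion. ∎

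Restrict $\mathsf D$ to $\{d(p,\partial)>1\}$, and write $H=H_1$ and $b=P_1$. By (I) and Lemma 6, the law of $(a,b)$ is
$$C\,be^{-3b/2}\,\frac{da\,db}{\sqrt{ab}\,(a+b)}.$$
Weight this restriction by the constant multiple of $b^{-1}e^{3b/2}$ that gives $\mathcal A=C_\infty\setminus H$ the law $\mathrm{BA}$.

Let $\tau$ be the modulus of $\mathcal A$. Choose $\psi:C_\tau\to\mathcal A$ uniformly among the conformal and anticonformal maps that take $\partial_0$ to $\partial_0$. Allowing both orientations does not change any law, because $\mathsf D$ is reflection invariant. Put
$$\hat\phi=\phi\circ\psi+Q\log|\psi'|,$$
and let $\mathsf B$ be the weighted law of $(\tau,\hat\phi)$. This is the embedded free Brownian annulus. We check the hypotheses of Proposition 5.

### 5.3. The field

**Lemma 7.** *The measure $\mathsf B$ satisfies (CM) for every admissible family $f$ that vanishes near $\partial_1$. Moreover $L_0(\hat\phi)=a$.*

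*Proof.* We use the usual argument for local sets [SS].

*Deterministic shifts.* Let $g$ be admissible on $C_\infty$ and zero for large $t$, with mean $\bar g$ on $\partial_0$. Adding $g$ to $\phi$ shifts $\mathsf h$ by $g-\bar g$ and $c$ by $\bar g$. These shifts have densities $e^{(\mathsf h,g)_\nabla-\frac12(g,g)_\nabla}$ and $e^{(Q-\gamma)\bar g}$. Since $(t,g)_\nabla=-\bar g$, their product is $e^{(\phi,g)_\nabla-\frac12(g,g)_\nabla}$. So $\mathsf D$ satisfies (CM) for $g$.

*Conditioning.* Let $U$ be the union of a set $\{t>n\}$ and finitely many rational open disks whose closures avoid $\partial_0$. If $g$ vanishes on $U$, the shift does not change $\phi|_U$, so (CM) holds conditionally on $\phi|_U$. It holds simultaneously for a countable dense set of such $g$, and then for all of them by continuity. Thus $g$ may depend measurably on $\phi|_U$. This is the Markov property: given $\phi|_U$, the field outside $\bar U$ is a GFF, free on $\partial_0$, plus a harmonic function.

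*The random shift.* Fix the independent randomness in the choice of $\psi$. Let $g=f_\tau\circ\psi^{-1}$, extended by zero on $H$. It is a function of $H$ and vanishes near $H$. It is admissible, because $\psi$ extends across $\partial_0$ by Schwarz reflection.

Enumerate the sets $U$. Let $U_*$ be the first one that contains $H$ and on which $g$ vanishes. Whether the closed unit ball about $p$ stays inside $U$, and its shape if it does, can be read from the internal metric of $U$. So by (I), the event $\{U_*=U\}$ is determined by $\phi|_U$. On that event, so are $H$, $b$ and $g$.

Apply the conditional formula on each event $\{U_*=U\}$ and sum over $U$. The shift preserves $\tau$ and the weight, and it adds $f$ to $\hat\phi$. By conformal invariance,
$$(f,f)_\nabla=(g,g)_\nabla,\qquad(\hat\phi,f)_\nabla=(\phi,g)_\nabla+Q\,(\log|\psi'|,f)_\nabla.$$
The last term vanishes by Green's formula. Indeed, $\log|\psi'|$ is harmonic and, by reflection, has zero normal derivative on $\partial_0$, while $f$ vanishes near $\partial_1$. This proves (CM).

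The same conditioning shows that, given $H$, the field in $\mathcal A$ is locally a GFF plus a harmonic function, with free boundary condition on $\partial_0$. The coordinate change rule therefore applies to $\psi$. So $L_0(\hat\phi)=a$, and the area measure of $\hat\phi$ is the pullback of that of $\phi$. ∎

**Lemma 8.** *The metric measure space $\mathcal A$, with its boundaries labelled, determines $(\tau,\hat\phi)$ up to rotation and reflection in $\theta$. The measure $\mathsf B$ is flip invariant, and $L_1(\hat\phi)=b$.*

*Proof.* The metric of the disk agrees locally with the intrinsic metric of $\mathcal A$. So on a compact subset of the interior of $\mathcal A$, the Voronoi cells can be built from $\mathcal A$ alone once they are small. By (II), $\mathcal A$ determines its Brownian motion up to time change. It therefore determines its harmonic functions, and hence its conformal structure up to orientation.

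This gives $\tau$, the family of maps $\psi$, and the area measure of $\hat\phi$. That measure determines $\hat\phi$ by (II). We apply this last fact to the mixture of the laws of $\hat\phi$ and of its flip, so that a single recovery rule works for both.

The construction uses the labels only to decide which end is sent to $\partial_0$. Exchanging the labels therefore flips $\hat\phi$. By Lemma 6, the law of $(\tau,\hat\phi,a,b)$ is invariant under flipping $\hat\phi$ and exchanging $a$ with $b$. Since $L_0(\hat\phi)=a$, it follows that $L_1(\hat\phi)=b$. ∎

### 5.4. The modulus

By Lemmas 7 and 8, the pair $(L_0,L_1/L_0)$ has law
$$\frac{da}a\otimes\frac{du}{2\sqrt u\,(1+u)}$$
under $\mathsf B$. All three hypotheses of Proposition 5 now hold, so $\mathsf B=\mathrm{LF}_\tau(d\phi)\,m(d\tau)$. Comparison with (2) gives, for almost every $u$,
$$\frac2\gamma\int\rho_\tau(u)\,m(d\tau)=\frac1{2\sqrt u\,(1+u)}.$$
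Integrate against $u^{ix}\,du$, with $x$ real. Use (1) and $\int_0^\infty u^{ix-1/2}(1+u)^{-1}\,du=\pi/\cosh\pi x$. We obtain
$$\int e^{-2\pi x^2\tau/3}\,m(d\tau)=\sqrt{\frac38}\;\frac{\sinh(2\pi x/3)}{x\cosh\pi x}.$$

Euler's pentagonal theorem says that $\eta(2i\tau)=\sum_{n\in\mathbb Z}(-1)^ne^{-\pi(6n+1)^2\tau/6}$. Hence
$$\int_0^\infty e^{-2\pi x^2\tau/3}\,\eta(2i\tau)\,d\tau=\frac6\pi\sum_{n\in\mathbb Z}\frac{(-1)^n}{(6n+1)^2+4x^2}=\frac{\sqrt3}2\,\frac{\sinh(2\pi x/3)}{x\cosh\pi x}.$$
The last equality is the partial fraction expansion of the right side. By uniqueness of Laplace transforms, $m(d\tau)=2^{-1/2}\eta(2i\tau)\,d\tau$. This is the first assertion of Theorem A.

For the second assertion, use (2) and undo the weighting. For almost every $a$, in the disk with boundary length $a$ and on the event $\{d(p,\partial)>1\}$, the pair $(u,\tau)=(b/a,\tau)$ has law
$$C\,a^{3/2}\,u\,e^{-3au/2}\,\rho_\tau(u)\,\eta(2i\tau)\,du\,d\tau.\tag{9}$$

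This extends to every $a$. By scaling, the pair has the law of $P_r$ and the modulus of the complement of $H_r$ in the disk with boundary length 1, where $r=a^{-1/2}$. The perimeter has a right-continuous version in $r$ [LGM, §1]. The modulus is right-continuous too, because the complements of $H_{r'}$ increase to the complement of $H_r$ as $r'\downarrow r$. Since (9) is continuous in $a$, it holds for all $a$.

Conditioning (9) on $u=b/a$ gives a density proportional to $\eta(2i\tau)\rho_\tau(b/a)$. This completes the proof of Theorem A. ∎

**The other formulas of [ARS].** That paper also treats the quantum annulus, the moduli of CLE loops and the $\mathrm{SLE}_{8/3}$ loop. It does so by combining the KPZ relation and Theorem A with conformal welding theorems. We have not changed those deductions and do not repeat them. They use the bootstrap only through Theorem B, so §§2–3 remove it from their proofs as well.
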